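# Sharp Run Lengths for Multivariate Spectral Variance Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

Multivariate output analysis for Markov chain Monte Carlo rests on an estimate of the $p\times p$ covariance matrix $\Sigma$ in the Markov chain central limit theorem. We determine how the run length $n$ must grow with $p$. For chains with relaxation time $\tau$ satisfying a moment condition, the minimax rate for estimating $\Sigma$ in relative operator norm is $\{(p\tau/n)\log(n/(p\tau))\}^{1/2}$. A confidence ellipsoid with asymptotically exact coverage and the correct shape is available if and only if $n/(p\tau)\to\infty$. For the classical spectral variance estimator with lag window $w$ and truncation point $b$, we show that the stochastic error is asymptotic to $2\|w\|_2(pb/n)^{1/2}$. Given enough moments, this estimator is strongly consistent when $b/\tau\to\infty$ and $pb\le n^{1-\epsilon}$. The usual plug-in ellipsoid needs the stronger condition $p^{3/2}b/n\to0$.

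## 1 Introduction

A Markov chain Monte Carlo (MCMC) experiment usually estimates many quantities at once. Their joint error is described by the covariance matrix in a central limit theorem (CLT). An estimate of this matrix is the input to confidence regions, effective sample sizes and stopping rules. Vats, Flegal and Jones (2018) proved that multivariate spectral variance estimators (MSVEs) of this matrix, and their eigenvalues, are strongly consistent when the number $p$ of quantities is fixed. Such a result does not say how much longer one must simulate when $p$ is 5000 rather than 5. We answer this question, up to constants, for chains with a spectral gap.

The theory for fixed $p$ is largely built on strong invariance principles (Damerdji, 1991; Flegal and Jones, 2010; Vats et al., 2018, 2019; Banerjee and Vats, 2022). The closest work on growing $p$ is Pengel, Yang and Zhou (2024), who make these principles quantitative under drift and minorization conditions. For features of Euclidean norm of order $\sqrt p$, their Gaussian approximation requires $n\gtrsim p^{2+\epsilon}$ under a one-step minorization and $n\gtrsim p^{4+\epsilon}$ otherwise. Their guarantees for variance estimation are derived from it. Moulines, Naumov and Samsonov (2025) give concentration bounds for overlapping batch means of uniformly ergodic chains, and Kook and Zhang (2024) estimate the covariance of the target itself. To our knowledge, neither the optimal dependence on $p$ nor the exact error of an MSVE was known in this setting.

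To be precise, let $X$ be a stationary Markov chain with kernel $P$ and invariant distribution $F$. Let $g$ be $\mathbb R^p$-valued, and estimate $\theta=\mathbb E_Fg$ by $\theta_n=n^{-1}\sum_{t=1}^ng(X_t)$. Let $\Sigma=\lim n\operatorname{Var}(\theta_n)$, which we assume is positive definite. We measure the error of a symmetric matrix $A$ by
$$
d(A,\Sigma)=\|\Sigma^{-1/2}A\Sigma^{-1/2}-I_p\|=\sup_{u\ne0}\left|\frac{u^TAu}{u^T\Sigma u}-1\right|,
$$
where $\|\cdot\|$ is the operator norm. This is the largest relative error in the Monte Carlo variance of any linear combination of the estimates.

Write $N=n/\tau$ for the number of relaxation times in the run. We prove four results.

1. The stochastic error of the MSVE is asymptotic to $2\|w\|_2\sqrt{pb/n}$, whatever the chain (Theorem 1).
2. The minimax rate is $\sqrt{(p/N)\log(N/p)}$. The logarithm is unavoidable even for reversible chains (Theorem 2).
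3. The plug-in confidence ellipsoid is valid if $p^{3/2}b/n\to0$ and the bias is small. The exponent $3/2$ is sharp (Theorem 3 and Proposition 1).
4. A recalibrated ellipsoid is valid as soon as $N/p\to\infty$, and no ellipsoid can have the correct shape sooner (Theorem 4).

We assume neither reversibility nor a minorization condition, and the coordinates of $g$ may depend on one another.

### 1.1 Motivating Example

The largest simulation in Vats et al. (2018) has $p=50$, $n=10^5$ and $b=46$. Take the Bartlett window, for which $\|w\|_2^2=2/3$, and ignore bias. A single variance then has relative standard error $(2\|w\|_2^2b/n)^{1/2}\approx0.025$. The limit in Theorem 1 puts the relative error in the worst direction at $0.25$, ten times as large. If $p$ is raised to 200, the limit in Proposition 1 gives a nominal 90% ellipsoid a coverage of about 75%, even for independent normal draws. These figures are values of limiting formulas, not simulation results.

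Section 2 states the results, Section 3 gives examples, and Section 4 discusses their scope. The proofs are in the appendix.

## 2 Spectral Estimators and Results

### 2.1 Definition of the MSVE

Let $Y_t=g(X_t)-\theta$, $\gamma(s)=\mathbb E[Y_0Y_s^T]$ and $\bar Y=\theta_n-\theta$. For a set $\mathcal I$ of integers put $S_{\mathcal I}=\sum_{t\in\mathcal I}Y_t$, and put $S_k=S_{(0,k]}$. The MSVE with lag window $w$ and integer truncation point $b$, and its population version, are
$$
\widehat\Sigma=\frac1n\sum_{s,t=1}^nw\Big(\frac{s-t}b\Big)(Y_s-\bar Y)(Y_t-\bar Y)^T,\qquad \Sigma_b=\sum_sw(s/b)\gamma(s).
$$

**Condition 1.** The window $w$ is even, vanishes outside $[-1,1]$ and has $w(0)=1$. It is absolutely continuous on $\mathbb R$, with a derivative of bounded variation.

This covers the Bartlett, Tukey–Hanning and Parzen windows. Put $\|w\|_2^2=\int w^2$. We call $w$ *flat-top* if $w=1$ on $[-1/2,1/2]$ (Politis and Romano, 1995). An example is $w(x)=\min\{1,2(1-|x|)_+\}$.

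### 2.2 Conditions on the Markov Chain

**Condition 2.** For some integer $\tau\ge1$, the operator $P^\tau$ has norm at most $1/2$ on the mean-zero functions in $L^2(F)$.

Every reversible geometrically ergodic chain satisfies this condition, with $\tau$ of the order of the inverse absolute spectral gap (Roberts and Rosenthal, 1997).

**Condition 3.** For an even integer $r\ge4$ and a constant $K$,
$$
\|u^TS_k\|_r\le K(\tau\,u^T\Sigma u)^{1/2}\qquad\text{for all }u\in\mathbb R^p,\ 1\le k\le\tau .
$$

Here $\|\xi\|_r=(\mathbb E|\xi|^r)^{1/r}$. If $P$ is reversible with nonnegative spectrum, then $\operatorname{Var}(u^TS_k)\le k\,u^T\Sigma u$. In that case it suffices that the standardized $r$th moments of short one-dimensional sums be bounded.

The constants $c,C>0$ depend only on $w,r,K$ and on exponents fixed in the statement at hand. They never depend on $p,\tau,b,n$ or the state space. In limit statements the chain, $g$, $p$, $\tau$ and $b$ may all vary with $n$, while $w,r,K$ stay fixed.

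### 2.3 Strong Consistency

Lemma 2 in the appendix shows that, for $b\ge\tau$,
$$
d(\Sigma_b,\Sigma)\le C\tau/b\ \text{ in general},\qquad d(\Sigma_b,\Sigma)\le C2^{-b/(2\tau)}\ \text{ if $w$ is flat-top}.\tag{2.1}
$$
The stochastic error is $\mathcal E=\Sigma^{-1/2}(\widehat\Sigma-\Sigma_b)\Sigma^{-1/2}$.

**Theorem 1.** *Fix $\epsilon,D>0$. There is an $r=r(\epsilon,D)$ with the following property. Suppose Conditions 1–3 hold, $N\ge C$, $b\ge\tau$ and $pb/n\le N^{-\epsilon}$. Then, with probability at least $1-N^{-D}$, both $\lambda=\lambda_{\max}(\mathcal E)$ and $\lambda=-\lambda_{\min}(\mathcal E)$ satisfy*
$$
\left|\sqrt{\frac n{pb}}\;\lambda-2\|w\|_2\right|\le C\left(\frac\tau b+\sqrt{\frac{\log N}p}+\frac1{\log N}\right).
$$

*Outline of proof.* We write $\mathcal E$ as a sum of matrices computed from separate stretches of the run. A high-order Lindeberg argument makes the summands independent, and a universality theorem replaces their sum by a Gaussian matrix. Averaging over time has made the fourth cumulants small, so this matrix can be compared with the Gaussian orthogonal ensemble. See Appendix A.3.

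**Corollary 1.** *Suppose Conditions 1–3 hold with $r=r(\epsilon,2/\epsilon)$. If $b/\tau\to\infty$ and $pb\le n^{1-\epsilon}$, then $d(\widehat\Sigma,\Sigma)\to0$ with probability 1. If also $p/\log n\to\infty$, then*
$$
\sqrt{n/(pb)}\;\|\mathcal E\|\to2\|w\|_2\qquad\text{with probability }1.
$$

*Proof.* Here $N\ge n^\epsilon$. Apply Theorem 1, (2.1) and the Borel–Cantelli lemma. ∎

**Remark 1 (Eigenvalues).** If $d(\widehat\Sigma,\Sigma)\le\delta<1$, the min–max principle gives $|\hat\lambda_i/\lambda_i-1|\le\delta$ for all $p$ ordered eigenvalues. The same bound holds for $(\det\widehat\Sigma/\det\Sigma)^{1/p}$, which governs the multivariate effective sample size. Corollary 1 therefore gives strong consistency of the whole spectrum, in relative terms and regardless of the condition number of $\Sigma$.

### 2.4 The Optimal Rate

To reach the range in which $N/p\to\infty$ arbitrarily slowly, we take a median of MSVEs. Fix an integer $k\ge p$ and cut the run into $2k$ consecutive segments of length $n_0=\lfloor n/(2k)\rfloor$. On each odd-numbered segment compute a flat-top MSVE with $b=\lceil2\tau\log_2(n_0/\tau)\rceil$. Call the results $\widehat\Sigma^{(1)},\dots,\widehat\Sigma^{(k)}$, and let $\mu(u)$ be the median of the numbers $u^T\widehat\Sigma^{(i)}u$. Define $\widehat\Sigma_{\rm med}$ as a symmetric minimizer of
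$$
A\mapsto\sup_{u\ne0}|u^TAu/\mu(u)-1|.
$$
If $\mu(u)\le0$ for some $u\neq0$, define it arbitrarily.

**Theorem 2.**

*(a) Suppose Conditions 1–3 hold with $r=4$, and $N\ge Ck$. Then, with probability at least $1-e^{-k}$,*
$$
d(\widehat\Sigma_{\rm med},\Sigma)\le C\sqrt{\frac kN\log\frac Nk}.
$$

*(b) Let $p,\tau$ and $n\ge\tau$ be given, and put $N_*=\max(N,p)$. For every estimator $A$ based on $g(X_1),\dots,g(X_n)$, there are a reversible chain satisfying Condition 2 and a function $g$ such that, with probability at least $1/3$,*
$$
d(A,\Sigma)\ge c\sqrt{\frac p{N_*}\log\Big(e+\frac{N_*}p\Big)}.
$$
*Here $c$ is absolute, and Condition 3 holds for every $r$ with $K=\sqrt{3r}$.*

With $k=2p$ the two bounds match. In particular, $\Sigma$ can be estimated consistently, uniformly over the class, if and only if $n/(p\tau)\to\infty$.

**Remark 2.** Suppose $\log N\le p\le N^{1-2\epsilon}$ and there are enough moments. By Theorem 1 and (2.1), the ordinary flat-top MSVE with $b=\lceil2\tau\log_2N\rceil$ then attains the optimal rate.

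**Remark 3.** If the initial distribution has density at most $L$ with respect to $F$, the failure probabilities in Theorems 1 and 2(a) are multiplied by $L$. In Theorem 2(a), a cold start with $L=e^{O(p)}$ thus costs only a constant factor.

### 2.5 Confidence Regions

Let $q$ be the $1-\alpha$ quantile of $\chi^2_p$. For positive definite $A$ put
$$
\mathcal C(A)=\{\vartheta:\ n(\theta_n-\vartheta)^TA^{-1}(\theta_n-\vartheta)\le q\},
$$
and let $\mathcal C(A)$ be empty otherwise. The relative fluctuations of $\chi_p^2$ are of order $p^{-1/2}$, so $d(A,\Sigma)\to0$ does not by itself give correct coverage.

**Theorem 3.** *Suppose Conditions 1–3 hold with $r=\max\{8,r(\epsilon,1)\}$, and that $N\to\infty$, $b\ge\tau$ and $pb/n\le N^{-\epsilon}$. If*
$$
p^{3/2}b/n\to0\qquad\text{and}\qquad\sqrt p\;d(\Sigma_b,\Sigma)\to0,
$$
*then $\Pr\{\theta\in\mathcal C(\widehat\Sigma)\}\to1-\alpha$.*

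By (2.1), a suitable $b$ exists for any window when $N\gg p^2$, and for a flat-top window when $N\gg p^{3/2}\log N$.

One can do better by estimating the shape of the ellipsoid from a short pilot stretch and only its scale from the main run. Put $m=\tau\lceil\log^2N\rceil$. Let $\widetilde\Sigma$ be an estimate computed from $\{X_t:t\le-m\}$, and let $\widehat\Sigma$ be the flat-top MSVE of $X_1,\dots,X_n$ with $b=\lceil2\tau\log_2N\rceil$. Define
$$
\check\Sigma=\frac{\operatorname{tr}(\widetilde\Sigma^{-1}\widehat\Sigma)}p\;\widetilde\Sigma .
$$

**Theorem 4.** *Suppose Conditions 1–3 hold with $r=8$, and $N/p\to\infty$. If $d(\widetilde\Sigma,\Sigma)\to0$ in probability, then*
$$
\Pr\{\theta\in\mathcal C(\check\Sigma)\}\to1-\alpha\qquad\text{and}\qquad d(\check\Sigma,\Sigma)\to0\ \text{ in probability}.
$$
*Such a pilot estimate can always be obtained from $o(n)$ iterations.*

The second conclusion says that every width of $\mathcal C(\check\Sigma)$ is asymptotic to the corresponding width of $\mathcal C(\Sigma)$. By Theorem 2(b), no ellipsoid built from the values $g(X_t)$ has this property throughout the class unless $N/p\to\infty$.

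## 3 Examples

**Vector autoregressions.** Let $X$ be a reversible Gaussian VAR(1) process whose coefficient matrix has eigenvalues in $[0,\phi]$, where $0<\phi<1$, and let $g$ be linear. Condition 2 holds with $\tau=\lceil\log2/\log(1/\phi)\rceil$. Condition 3 holds with $K=\sqrt r$, however much the mixing speed varies between directions.

**Log-concave targets.** Let $F$ be log-concave with covariance $\Lambda$, let $g(x)=x$, and take any sampler satisfying Condition 2. Then $\|u^TY_0\|_r\le Cr(u^T\Lambda u)^{1/2}$. If $\Sigma\succeq c\tau\Lambda$, Condition 3 follows from the triangle inequality.

Without this lower bound on $\Sigma$, let $e_t$ be independent $N(0,\tau\Lambda)$ vectors. The three processes $Y+e$, $Y-e$ and $e$ satisfy Conditions 2 and 3, and their asymptotic covariances are at most $5\tau\Lambda$. Also $2\widehat\Sigma(Y)=\widehat\Sigma(Y+e)+\widehat\Sigma(Y-e)-2\widehat\Sigma(e)$. Hence, in the range of Remark 2, with high probability,
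$$
\|\Lambda^{-1/2}(\widehat\Sigma-\Sigma)\Lambda^{-1/2}\|\le C\tau\sqrt{(p/N)\log N}.
$$

**Independent normal draws.** This example shows that the exponent in Theorem 3 cannot be lowered. Let $\Phi$ be the standard normal distribution function.

**Proposition 1.** *Let the $Y_t$ be independent $N(0,I_p)$ vectors and let Condition 1 hold. Suppose $p,b\to\infty$, $pb\le n^{1-\epsilon}$ and $p^{3/2}b/n\to\varrho\in[0,\infty]$. Then*
$$
\Pr\{\theta\in\mathcal C(\widehat\Sigma)\}\to\Phi\big(\Phi^{-1}(1-\alpha)-\varrho\|w\|_2^2/\sqrt2\big).
$$

*Proof.* The matrix $\widehat\Sigma$ is rotation invariant in law and independent of $\bar Y$. So the test statistic has the law of $\chi_p^2\,(\widehat\Sigma^{-1})_{11}$, with independent factors. Put $M=\widehat\Sigma-I_p$. Theorem 1 gives $\|M\|\to0$ in probability, so
$$
(\widehat\Sigma^{-1})_{11}=1-M_{11}+(1+o_P(1))\sum_jM_{1j}^2 .
$$
Let $\Omega$ be the $n\times n$ matrix $(w((s-t)/b))$ with its rows and columns centered. Then $\|\Omega\|\le Cb$ and $\operatorname{tr}\Omega^2\sim nb\|w\|_2^2$. Hence $M_{11}=O_P(\sqrt{b/n})=o_P(p^{-1/2})$.

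Given the first coordinate $y\in\mathbb R^n$ of the data, the $M_{1j}$ with $j\ge2$ are independent centered normals. Their variance is $y^T\Omega^2y/n^2=(1+o_P(1))\|w\|_2^2b/n$. Thus
$$
(\widehat\Sigma^{-1})_{11}=1+(1+o_P(1))\|w\|_2^2\,pb/n+o_P(p^{-1/2}).
$$
The normal approximation to $\chi^2_p$ completes the proof. ∎

## 4 Discussion

Multivariate output analysis needs a run whose length, in relaxation times, is large compared with the number of quantities being monitored. Nothing more is needed.

Several parts of the argument have precedents outside MCMC.

- For independent samples with independent coordinates, the constant 2 in Theorem 1 is the edge of the semicircle law (Bai and Yin, 1988; Chen and Pan, 2012). Loubaton and Rosuel (2021) study spectra of smoothed periodograms of Gaussian series, and Zhang and Wu (2017) bound long-run covariance estimators entrywise.
- Our pro of of Theorem 1 uses the universality theorem of Brailovskaya and van Handel (2024) and a Lindeberg scheme in the spirit of Chatterjee (2006). Van Werde and Sanders (2023) treat universality for $\psi$-mixing chains.
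- Theorem 2(a) follows the median-of-means approach to covariance estimation of Mendelson and Zhivotovskiy (2020). The logarithm in Theorem 2(b) parallels that for analytic spectral densities (Efromovich, 1998).
- Removing the near-diagonal part of a quadratic form, which underlies Theorem 4, goes back to Bai and Saranadasa (1996) and Chen and Qin (2010). Wang and Shao (2020) use it for time series.

The results have limits. A spectral gap is a stronger assumption than the polynomial ergodicity allowed for fixed $p$ by Vats et al. (2018). Our tuning uses an upper bound on $\tau$. We know no polynomial-time algorithm for $\widehat\Sigma_{\rm med}$, although the ordinary MSVE can replace it in the range of Remark 2. Theorem 3 concerns $\chi^2$ quantiles, and we have not analyzed Hotelling-type corrections.

## Appendix A: Proofs

The estimators are equivariant under invertible linear maps, so we assume $\Sigma=I_p$, except in the proof of Theorem 2(b). Throughout, $u$ and $v$ are unit vectors unless stated otherwise. For matrices, $O(\cdot)$ refers to the operator norm, and $\|\cdot\|_F$ and $\|\cdot\|_{\rm tr}$ are the Frobenius and trace norms. Recall that $m=\tau\lceil\log^2N\rceil$. We call a quantity *negligible* if it is at most a fixed power of $N$ times $2^{-m/\tau}$.

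### A.1 Moments and Cumulants

The operator $f\mapsto P^kf-\mathbb E_Ff$ has norm at most $2^{-\lfloor k/\tau\rfloor}$ on $L^2(F)$, and at most 2 on $L^1(F)$ and $L^\infty(F)$. Let $\xi$ depend on the chain up to time $s$, and let $\eta$ depend on it from time $s+k$ on. The Riesz–Thorin theorem and the Markov property give, for conjugate exponents $a,a'\in(1,\infty)$,
$$
|\operatorname{Cov}(\xi,\eta)|\le C2^{-c_ak/\tau}\|\xi\|_a\|\eta\|_{a'},\qquad c_a>0,\quad c_2=1.\tag{A.1}
$$

Call a finite set of integers *simple* if it is an interval, or a union of intervals each of length at least $\tau$. Put $|\mathcal I|_+=|\mathcal I|+\tau$ and $\rho(\mathcal I,\mathcal J)=\exp\{-c\operatorname{dist}(\mathcal I,\mathcal J)/\tau\}$.

**Lemma 1.** *Let all the sets below be simple.*

*(a) For $2\le h\le r$ and unit vectors $u_i$,*
$$
|\operatorname{cum}(u_1^TS_{\mathcal I_1},\dots,u_h^TS_{\mathcal I_h})|\le C\tau^{h/2-1}|\mathcal I_1|_+\,\rho(\mathcal I_1,\mathcal I_h).
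$$
*Moreover, $\|u^TS_{\mathcal I}\|_r\le C|\mathcal I|_+^{1/2}$.*

*(b) There is a matrix $\Gamma=O(\tau)$ such that $\operatorname{Var}(S_k)=kI_p-\Gamma+O(\tau2^{-k/\tau})$.*

*(c) For intervals, $\operatorname{Cov}(S_{\mathcal I},S_{\mathcal J})=|\mathcal I\cap\mathcal J|\,I_p+O(\tau\rho(\mathcal I,\mathcal J))$.*

*(d) For any matrix $B$, $\operatorname{Var}(S_{\mathcal I}^TBS_{\mathcal J})\le C\|B\|^2\,|\mathcal I|_+(p|\mathcal J|_++p^2\tau)$.*

*Proof.* (a) Divide time into cells of length $\tau$. A simple set meets each cell in at most two intervals. The sum of $u^TY_t$ over such a piece has $L^r$ norm at most $K\sqrt\tau$.

Take $h$ pieces whose first and last cells are $j$ apart, and split them into two groups at the largest gap. Their cumulant would vanish if the groups were independent. Applying (A.1) and Hölder's inequality to each moment in the cumulant formula bounds it by $C\tau^{h/2}e^{-cj}$. Summing over pieces gives the first claim. The moment–cumulant formula gives the second, since $r$ is even.

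(b), (c) Cut two disjoint intervals at distance $s$ into pieces of length $\tau$. By (A.1), the covariance of their sums is $O(\tau2^{-s/\tau})$. Writing $V_k=\operatorname{Var}(S_k)$, it follows that $V_{2k}-2V_k=\Gamma+O(\tau2^{-k/\tau})$ for some $\Gamma=O(\tau)$. Since $V_k/k\to I_p$,
$$
V_k/k=I_p-\sum_{i\ge0}\frac{V_{2^{i+1}k}-2V_{2^ik}}{2^{i+1}k}.
$$
This proves (b). For (c), split each interval into the intersection and the remaining parts.

(d) The variance is a sum of two products of covariances and a fourth-cumulant term. The products are at most $Cp\|B\|^2|\mathcal I|_+|\mathcal J|_+$. By the singular value decomposition of $B$ and (a), the last term is at most $C\|B\|_{\rm tr}^2\,\tau|\mathcal I|_+$. ∎

### A.2 Properties of the Lag Window

We use second differences of the window, as in Damerdji (1991) and Vats et al. (2018). Put
$$
\Delta_k=w\Big(\frac{k-1}b\Big)-2w\Big(\frac kb\Big)+w\Big(\frac{k+1}b\Big),\qquad H_l=\sum_{k=1}^b\Delta_k\,S_{(l,l+k]}S_{(l,l+k]}^T .
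$$
Condition 1 gives
$$
w(s/b)=\sum_{k=1}^b\Delta_k(k-|s|)_+,\qquad\sum_{k=1}^b|\Delta_k|\le C/b.\tag{A.2}
$$
In particular, $\mathbb EH_l=\Sigma_b$. Let $M_0=n^{-1}\sum_{l=0}^{n-b}(H_l-\Sigma_b)$.

**Lemma 2.** *Let $\tau\le b\le n/2$.*

*(a) The bounds (2.1) hold.*

*(b) We have $\|u^TH_lv\|_{r/2}\le C$. Also $\widehat\Sigma-\Sigma_b=M_0+\mathcal R$, where $\|u^T\mathcal Rv\|_{r/2}\le Cb/n$.*

*(c) Let $\mathcal L$ be an interval of $L$ integers. For symmetric $B$,*
$$
\operatorname{Var}\sum_{l\in\mathcal L}\operatorname{tr}(BH_l)\le CL\big(b\|B\|_F^2+\tau\|B\|_{\rm tr}^2\big).
$$
*If $u\perp v$, then*
$$
\operatorname{Var}\sum_{l\in\mathcal L}u^TH_lv=Lb\|w\|_2^2+O(L\tau+b^2).
$$

*Proof.* (a) Insert Lemma 1(b) into $\Sigma_b=\sum_k\Delta_kV_k$, and use $\sum_kk\Delta_k=1$. For a flat-top window with $b\ge2$, we also have $\sum_k\Delta_k=1-w(1/b)=0$, and $\Delta_k=0$ for $k\le b/2-1$. The case $b=1$ is covered by the general bound.

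(b) The first bound follows from (A.2) and Lemma 1(a). By (A.2), the uncentered sum $\sum_{s,t}w((s-t)/b)Y_sY_t^T$ equals $\sum_{l\in\mathbb Z}H_l$ with every interval intersected with $(0,n]$. This differs from $\sum_{l=0}^{n-b}H_l$ by at most $2b$ terms, each obeying the first bound.

Centering adds $-\bar Y\tilde Y^T-\tilde Y\bar Y^T+O(b)\bar Y\bar Y^T$ to the estimator. Here $\tilde Y=n^{-1}\sum_ta_tY_t$ and $a_t=\sum_{s=1}^nw((s-t)/b)$. The sequence $a_t$ has supremum and total variation $O(b)$. Summation by parts gives $\|u^T\tilde Y\|_r\le Cb/\sqrt n$, while $\|u^T\bar Y\|_r\le C/\sqrt n$. This proves (b).

(c) Let $\mathcal I,\mathcal J$ be intervals of length at most $b$, and let $Q=\operatorname{Cov}(S_{\mathcal I},S_{\mathcal J})$. By Lemma 1(a),
$$
\operatorname{Cov}(S_{\mathcal I}^TBS_{\mathcal I},\,S_{\mathcal J}^TBS_{\mathcal J})=2\operatorname{tr}(BQBQ^T)+O\big(\|B\|_{\rm tr}^2\,\tau b\,\rho(\mathcal I,\mathcal J)\big).
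$$
By Lemma 1(c), the trace is $\|B\|_F^2\{|\mathcal I\cap\mathcal J|^2+O(\tau b\rho(\mathcal I,\mathcal J))\}$. Summing $\rho$ over the position of $\mathcal J$ gives $O(b)$. Together with (A.2), this shows that the variance equals
$$
2\|B\|_F^2\sum_{s,t}\omega_{st}^2+O(L\tau\|B\|_{\rm tr}^2),\qquad \omega_{st}=\sum_{l\in\mathcal L}\sum_k\Delta_k\mathbf 1\{s,t\in(l,l+k]\}.
$$
The $\omega_{st}$ are bounded. They vanish unless $|s-t|<b$ and $s$ is within $b$ of $\mathcal L$. They equal $w((s-t)/b)$ when $s\in\mathcal L$ is more than $b$ from the ends of $\mathcal L$. So $\sum\omega_{st}^2=Lb\|w\|_2^2+O(L+b^2)$.

The sum is also at most $CLb$ when $L<b$, because then $|\omega_{st}|\le CL/b$. This proves the first claim. For the second, take $B=(uv^T+vu^T)/2$. ∎

### A.3 Proof of Theorem 1

We use the following result.

**Theorem A (Brailovskaya and van Handel, 2024, Theorem 2.6).** *Let $Z$ be a sum of independent centered symmetric $p\times p$ matrices, each of norm at most $R$. Let $G$ be an independent centered Gaussian matrix whose entries have the same covariances as those of $Z$. Put $s^2=\|\mathbb EZ^2\|$ and $s_*^2=\sup_{u,v}\mathbb E(u^TZv)^2$. With probability at least $1-pe^{-t}$, the Hausdorff distance between the spectra of $Z$ and $G$ is at most*
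$$
C\big(s_*t^{1/2}+R^{1/3}s^{2/3}t^{2/3}+Rt\big).
$$

Put $\sigma=\sqrt{pb/n}\le N^{-\epsilon/2}$, and note that $p\le N$. We take $r$ large in terms of $\epsilon$ and $D$, and then $N$ large.

By Lemma 2(b), $\|\mathcal R\|_F$ has $L^{r/2}$ norm at most $C\sigma^2$. So $\|\mathcal R\|\le\sigma N^{-\epsilon/4}$ outside an event of probability $N^{-D-1}$. It remains to study $M_0$. We treat $\lambda_{\max}(M_0)$, since the same argument applies to $-M_0$.

*Step 1: blocks.* Cut $\{0,\dots,n-b\}$ into alternating long and short blocks, of lengths $\ell=(b+m)\lceil N^{\epsilon/8}\rceil$ and $b+m$. The last block may be incomplete. Consider either of the two families, and let $Z_1,\dots,Z_J$ be the sums of $(H_l-\Sigma_b)/n$ over its blocks. Then $J\le N$, and the $Z_j$ depend on stretches of the chain that are at least $m$ steps apart. By Lemma 2(b),
$$
\big\|\,\|Z_j\|\,\big\|_{r/2}\le Cp\ell/n\le\sigma N^{-\epsilon/4}.\tag{A.3}
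$$

*Step 2: independence.* Let $Z_j'$ have the law of $Z_j$, with the $Z_j'$ independent of each other and of the chain. Put $\beta=\sigma^{-1}\log^2N$. Let $\phi$ be a smooth function that increases from 0 to 1 on $[0,1]$ and is constant elsewhere. Define
$$
f_x(M)=\phi(\log\operatorname{tr}e^{\beta M}-x).
$$
Duhamel's formula and Hölder's inequality for Schatten norms give
$$
|D^i\operatorname{tr}e^M[B_1,\dots,B_i]|\le\operatorname{tr}e^M\prod_k\|B_k\|.
$$
By the chain rule, $|D^if_x(M)[B_1,\dots,B_i]|\le C_i\prod_k(\beta\|B_k\|)$, uniformly in $M$, $x$ and $p$.

Replace $Z_j$ by $Z_j'$ in the order $j=J,\dots,1$. At each step expand $f_x$ about $\sum_{i<j}Z_i+\sum_{i>j}Z_i'$ to order $h-1$, where $h=\lceil8(D+2)/\epsilon\rceil$ and $r\ge4h$. By (A.3), the remainders contribute at most $CN\cdot N^{-\epsilon h/8}\le CN^{-D-1}$.

The term of order $i<h$ is a sum of at most $p^{2i}$ products. Each product consists of a bounded coefficient and a monomial in the entries of $\beta Z_j$ with $L^2$ norm at most 1. Given the primed variables, the coefficient depends only on $Z_1,\dots,Z_{j-1}$. By (A.1), replacing $Z_j$ by $Z_j'$ in this term has a negligible effect. Hence
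$$
\sup_x\Big|\mathbb Ef_x\Big(\sum Z_j\Big)-\mathbb Ef_x\Big(\sum Z_j'\Big)\Big|\le CN^{-D-1}.
$$
Now $0\le\log\operatorname{tr}e^{\beta M}-\beta\lambda_{\max}(M)\le\log p$. So the distribution functions of $\lambda_{\max}(\sum Z_j)$ and $\lambda_{\max}(\sum Z_j')$ agree up to a shift of $2\sigma/\log N$ and an additive error of $CN^{-D-1}$.

*Step 3: a Gaussian matrix.* Let $R=\sigma N^{-\epsilon/8}$, and let $Z_j''$ be $Z_j'\mathbf 1\{\|Z_j'\|\le R\}$ minus its mean. By (A.3), for large $r$,
$$
\sum_j\big\|\,\|Z_j'-Z_j''\|\,\big\|_2\le2RN^{1-\epsilon r/32}\le\sigma N^{-D-2}.\tag{A.4}
$$
Thus $\|\sum Z_j'-\sum Z_j''\|\le\sigma/N$ outside an event of probability $N^{-D-1}$.

Let $G$ be the Gaussian matrix associated with $\sum Z_j''$. Lemma 2(c) and (A.4) give $s_*^2\le Cb/n$, and hence $s^2\le ps_*^2\le C\sigma^2$. Apply Theorem A with $t=(D+2)\log N$, together with Gaussian concentration for $\lambda_{\max}(G)$. In view of Step 2, outside an event of probability $CN^{-D-1}$,
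$$
\Big|\lambda_{\max}\Big(\sum Z_j\Big)-\mathbb E\lambda_{\max}(G)\Big|\le C\sigma\Big(\sqrt{\frac{\log N}p}+\frac1{\log N}\Big).\tag{A.5}
$$

*Step 4: the constant.* For orthonormal $u,v$, Lemma 2(c) and (A.4) give
$$
\operatorname{Var}(u^TGv)=\frac bn\times\begin{cases}\|w\|_2^2+O(\tau/b+N^{-\epsilon/8})&\text{for the long blocks,}\\ O(N^{-\epsilon/8})&\text{for the short blocks.}\end{cases}
$$
Let $W$ be a matrix from the Gaussian orthogonal ensemble with off-diagonal variance 1. Then $\operatorname{Var}(u^TWv)=1$ for orthonormal $u,v$. Also $\mathbb E\lambda_{\max}(W)=2\sqrt p+O(1)$ (Ledoux and Rider, 2010).

For any unit vectors $u,v$ we have $u^TGu-v^TGv=(u-v)^TG(u+v)$, and $u-v\perp u+v$. The displayed variances therefore compare all increments of $u\mapsto u^TGu$ with those of $u\mapsto u^TWu$. The Sudakov–Fernique inequality, used in both directions, gives for the long blocks
$$
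\mathbb E\lambda_{\max}(G)=\sigma\big\{2\|w\|_2+O(\tau/b+N^{-\epsilon/8}+p^{-1/2})\big\}.
$$
For the short blocks it gives $\mathbb E\lambda_{\max}(\pm G)\le C\sigma N^{-\epsilon/16}$. Combine these bounds with (A.5), applied with both signs to the short blocks, and with Weyl's inequality. ∎

### A.4 Proof of Theorem 2

**Part (a).** Put $Q_i(v)=v^T(\widehat\Sigma^{(i)}-I_p)v$ for $v\in\mathbb R^p$. Lemma 2 and the choice of $b$ give $\|Q_i(v)\|_2\le C|v|^2\sqrt{b/n_0}$. Call segment $i$ *bad for $v$* if $|Q_i(v)|>t|v|^2$, where $t=C'\sqrt{b/n_0}$. Let $\delta=(12e)^{-6}$. For $C'$ large, each segment is bad for a given $v$ with probability at most $\delta^2/4$.

Fix $v$. We first show that any $j$ specified segments are all bad for $v$ with probability at most $\delta^j$. This is the expander-walk argument of Ajtai, Komlós and Szemerédi (1987). Let $Tf(x)$ be the expectation of $\mathbf 1\{\text{bad}\}f(\text{last state})$ for a segment whose first state is $x$. Then $T$ is a contraction on $L^2(F)$, and $\|T1\|_2\le\delta/2$. For $a\ge n_0\ge C\tau$,
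$$
\|TP^af\|_2\le\|T1\|_2\,|\mathbb E_Ff|+2^{-\lfloor a/\tau\rfloor}\|f\|_2\le\delta\|f\|_2 .
$$
The segments used are at least $n_0$ steps apart, so iterating this bound proves the claim.

Let $\mathcal B$ be the set of $v$ with $|v|\le2$ for which at least $k/6$ segments are bad. Let $\omega_p$ be the volume of the unit ball. By Fubini's theorem,
$$
\mathbb E\operatorname{vol}(\mathcal B)\le2^p\omega_p\,2^k\delta^{k/6}.
$$

Suppose some unit vector $u$ has $|Q_i(u)|>3t$ for at least $k/2$ segments. For every $|v|\le1$, the identity
$$
2Q_i(u)=Q_i(v+u)+Q_i(v-u)-2Q_i(v)
$$
shows that each of these segments is bad for one of $v+u$, $v-u$ and $v$. So one of the three points lies in $\mathcal B$. Three translates of $\mathcal B$ then cover the unit ball, which forces $\operatorname{vol}(\mathcal B)\ge\omega_p/3$. By Markov's inequality, this has probability at most $3\cdot4^k(12e)^{-k}\le e^{-k}$.

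Outside this event, $|\mu(u)-1|\le3t$ for all unit $u$. For $N/k$ large we have $3t\le1/2$, so the criterion defining $\widehat\Sigma_{\rm med}$ is at most $6t$ at $A=I_p$. Hence $\|\widehat\Sigma_{\rm med}-I_p\|\le18t$. Finally, $t\le C\sqrt{(k/N)\log(N/k)}$.

**Part (b).** Put
$$
h=\big\lceil\tfrac18\log(e+N_*/p)\big\rceil,\qquad\lambda_i=\frac i{4h}\quad(1\le i\le h).
$$
Let $\zeta$ be a sum of $h$ independent positive integer variables, the $i$th of which exceeds $k$ with probability $\lambda_i^k$. A partial fraction expansion of the generating function gives
$$
a(k):=\Pr(\zeta>k)=\sum_{i=1}^hc_i\lambda_i^k,\qquad c_i=\prod_{j\ne i}\frac{1-\lambda_j}{\lambda_i-\lambda_j}.
$$
Consequently,
$$
h\le\sum_{k\ge0}a(k)=\mathbb E\zeta\le\frac{4h}3,\qquad\sum_{k\ge0}a(k)^2\le\frac{4h}3,\qquad\sum_i|c_i|\le\frac{(8h)^{h-1}}{(h-1)!}\le(8e)^h .
$$
Let $\eta=c_0\sqrt{p/(N_*h)}$. For a small absolute constant $c_0$, the choice of $h$ ensures that $\eta\sum_i|c_i|\le1/(2h)$.

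Let $P_0$ be the kernel of $h$ independent AR(1) processes $x^{(1)},\dots,x^{(h)}$ in $\mathbb R^p$, with coefficients $\lambda_i$ and standard normal marginals. Take $P=(1-1/\tau)I+P_0/\tau$. This kernel is reversible, and its spectrum on mean-zero functions lies in $[0,1-3/(4\tau)]$. So Condition 2 holds. For a unit vector $v$ and $s\in\{-1,0,1\}$ put
$$
g_{s,v}(x)=\sum_{i=1}^h\big(I_p/h+s\eta c_ivv^T\big)^{1/2}x^{(i)} .
$$

Under $P_0$, the parameter $s$ adds $s\eta a(k)vv^T$ to the autocovariance at lag $k\ge0$. Under $P$, the $i$th process has asymptotic variance $2\tau/(1-\lambda_i)-1$ in each coordinate. Therefore
$$
\Sigma_{s,v}=\Sigma_0+s\eta(2\tau\mathbb E\zeta-1)vv^T,\qquad\tfrac\tau2I_p\preceq\Sigma_{s,v}\preceq4\tau I_p ,
$$
where $\Sigma_0$ corresponds to $s=0$. Each $u^TY_t$ is normal with variance at most $3/2$. The triangle inequality gives Condition 3 with $K=\sqrt{3r}$.

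The data are determined by the holding pattern, whose law is free of $(s,v)$, and by $L$ consecutive outputs of $P_0$, where $\mathbb EL\le2N$. Given $L$, the hypotheses $(s,v)$ and $s=0$ differ only in the coordinate along $v$. That coordinate is Gaussian, with a Toeplitz covariance matrix whose eigenvalues lie in $[3/10,5/2]$. The Kullback–Leibler divergence between the two hypotheses is thus at most
$$
C\,\mathbb EL\;\eta^2\sum_{k\ge0}a(k)^2\le Cc_0^2\,p .
$$

Choose a set $\mathcal V$ of unit vectors with pairwise inner products at most $1/2$ in absolute value and with $\log(2|\mathcal V|)\ge cp$. The matrices $\Sigma_0$ and $\Sigma_{\pm1,v}$, $v\in\mathcal V$, are pairwise at least $\eta\tau h/2$ apart in operator norm. For small $c_0$, each divergence is at most $\log(2|\mathcal V|)/100$.

Fano's method (Tsybakov, 2009, Theorem 2.5) now shows that, under one of these hypotheses, $\|A-\Sigma\|\ge\eta\tau h/4$ with probability at least $1/3$. On that event $d(A,\Sigma)\ge\eta h/16$, which is the stated bound. ∎

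### A.5 A Chi-Squared Approximation

From now on let $z=S_n/\sqrt n$.

**Lemma 3.** *If Conditions 2 and 3 hold with $r=8$, and $N/p\to\infty$, then*
$$
\sup_x\big|\Pr(|z|^2\le x)-\Pr(\chi_p^2\le x)\big|\to0 .
$$

*Proof.* Let $J=\lfloor\sqrt N\rfloor$. Take $J$ blocks of length $\lfloor n/J\rfloor-m$ in $(0,n]$, each followed by a gap of length at least $m$. Let $x_1,\dots,x_J$ be the block sums and $x_0$ the sum over the gaps, all divided by $\sqrt n$. By Lemma 1, $\|u^Tx_j\|_8\le CJ^{-1/2}$ for $j\ge1$, and $V=\operatorname{Var}(x_1)$ satisfies $\|JV-I_p\|\to0$.

Put $U=\sum_{i\ne j}x_i^Tx_j$, where $i,j\ge1$. Then
$$
|z|^2-U=\sum_{j\ge1}|x_j|^2+x_0^T\Big(x_0+2\sum_{j\ge1}x_j\Big).
$$
By Lemma 1(d) and (A.1), the right side has variance at most $C(p/J+pJm/n+p^2/N)=o(p)$. Moreover, $\mathbb EU$ is negligible and $\mathbb E|z|^2=p+O(p/N)$. So
$$
|z|^2-p=U+o_P(\sqrt p).
$$

Let $x_j^*$ be independent $N(0,V)$ vectors, and let $\phi$ have three bounded derivatives. In $\mathbb E\phi(U/\sqrt p)$, replace $x_j$ by $x_j^*$ in the order $j=J,\dots,1$. At step $j$ the statistic depends on $x_j$ only through $2x_j^TT_j$, where $T_j=\sum_{i<j}x_i+\sum_{i>j}x_i^*$.

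Expand in this variable. By (A.1), the terms of orders one and two for $x_j$ and for $x_j^*$ agree up to negligible errors. Expanding in coordinates and using (A.1) again,
$$
\mathbb E(x_j^TT_j)^4\le CJ^{-2}\,\mathbb E|T_j|^4+\text{negligible}\le Cp^2/J^2 .
$$
The same bound holds for $x_j^*$. The third-order remainders therefore total $O(J^{-1/2})$.

The Gaussian statistic is $|\sum x_j^*|^2-\sum|x_j^*|^2$. Since $\|JV-I_p\|\to0$ and $J\to\infty$, it equals $\chi_p^2-p+o_P(\sqrt p)$. Every subsequence has a further subsequence on which $p$ is constant or tends to infinity. Along it, $(\chi_p^2-p)/\sqrt p$ has a continuous limit law, so Pólya's theorem completes the proof. ∎

We will also use that $q=p+O(\sqrt p)$, and that changing $q$ by $o(\sqrt p)$ changes $\Pr(\chi^2_p\le q)$ by $o(1)$.

### A.6 Proof of Theorem 3

Put $\kappa=b/n$ and $M=\widehat\Sigma-I_p$. Theorem 1 and the hypotheses give $\|M\|^2=o_P(p^{-1/2})$. Lemma 2(b) gives
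$$
\|M-M_0\|=O_P(p\kappa)+o(p^{-1/2})=o_P(p^{-1/2}).
$$
Since $|z|^2=O_P(p)$,
$$
z^T\widehat\Sigma^{-1}z=|z|^2-z^TM_0z+o_P(\sqrt p).
$$
By Lemma 3, it suffices to prove that
$$
\mathbb E(z^TM_0z)^2\le C(p^2\kappa+p^4\kappa^2),\tag{A.6}
$$
because the right side is $o(p)$.

Divide time into $O(1/\kappa)$ cells of length $b$. Each $u^Tz$ is a sum of cell terms with $L^8$ norm $O(\sqrt\kappa)$. Each $u^TM_0v$ is a sum of terms with $L^4$ norm $O(\kappa)$, each depending on two adjacent cells. The proof of Lemma 1(a) then shows that a joint cumulant of $a$ variables of the first kind and $a'$ of the second is $O(\kappa^{a/2+a'-1})$, provided $a+2a'\le8$.

Expand the left side of (A.6) as a sum of $p^4$ moments of six centered variables, and write each moment in terms of cumulants. A partition into $j$ classes contributes $O(\kappa^{4-j})$ to each moment. So the partitions with $j\le2$ contribute $O(p^4\kappa^2)$ in total. Only pairings remain. Let $V=\operatorname{Var}(z)$, so that $\|V\|\le C$.

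If the two copies of $M_0$ are paired, the contribution is $\operatorname{Var}\operatorname{tr}(VM_0)$ or $\mathbb E\operatorname{tr}(VM_0VM_0)$. Both are $O(p^2\kappa)$.

Otherwise the contribution contains one factor $V$ and two copies of the trilinear form
$$
t(u,v,v')=\operatorname{Cov}(u^Tz,\ v^TM_0v'),
$$
which is $O(\sqrt\kappa)$ on unit vectors. Its Frobenius norm is $O(p\sqrt\kappa)$, because fixing two of its slots at basis vectors leaves a vector of length $O(\sqrt\kappa)$. Contracting two of its slots against $I_p$ or $V$ also gives a vector of length $O(p\sqrt\kappa)$. Each such pairing is either an inner product of two of these vectors, possibly through $V$, or a full contraction of the two copies of $t$ through $V$. By the Cauchy–Schwarz inequality it is $O(p^2\kappa)$. This proves (A.6). ∎

### A.7 Proof of Theorem 4

Put $A=\widetilde\Sigma^{-1}$ and $B=A-I_p$. After changing $A$ on an event of vanishing probability, determined by the pilot, we may assume $\|B\|\le\delta_n$ for a deterministic sequence $\delta_n\to0$.

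If $B$ were deterministic, Lemmas 1 and 2 would give
$$
\mathbb E(z^TBz-\operatorname{tr}B)^2\le C\delta_n^2(p+p^2/N)=o(p)
$$
and
$$
\mathbb E\{\operatorname{tr}A(\widehat\Sigma-I_p)\}^2\le C\big(pb/n+p^2/N+p^2b^2/n^2\big)=o(p).
$$
Each square is a sum of $O(p^4)$ products of two factors. One is a bounded function of the pilot, and the other is a function of the main run with bounded $L^2$ norm. By (A.1), replacing the pilot by an independent copy has a negligible effect. So both expectations are $o(p)$ for the random $B$ as well.

Now $\theta\in\mathcal C(\check\Sigma)$ means that $z^TAz\le q\operatorname{tr}(A\widehat\Sigma)/p$. The left side is $|z|^2+\operatorname{tr}B+o_P(\sqrt p)$. The right side is
$$
q+(q/p)\operatorname{tr}B+o_P(\sqrt p)=q+\operatorname{tr}B+o_P(\sqrt p),
$$
since $|q/p-1|\,|\operatorname{tr}B|\le C\delta_n\sqrt p$. The terms $\operatorname{tr}B$ cancel, and Lemma 3 gives the coverage. Also $\operatorname{tr}(A\widehat\Sigma)/p\to1$ in probability, so $d(\check\Sigma,\Sigma)\to0$ in probability.

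For the last claim, apply Theorem 2(a) to a pilot of length $\lceil\sqrt{np\tau}\rceil=o(n)$, with $k=\lceil p(N/p)^{1/4}\rceil$. The gap $m$ is also $o(n)$. ∎
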